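# Unique equilibrium states for geodesic flows on rank one CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact, geodesically complete, locally CAT(0) space of rank one. We define a singular set for its geodesic flow using only the metric, and prove that every Hölder potential has at most one equilibrium state giving this set measure zero. No pressure gap is assumed. This state has full support and a product structure, and it is Bernoulli unless $M$ is a graph with commensurable edge lengths. Under a pressure gap, it exists and is the only equilibrium state. For every locally CAT(0) metric on a closed surface of genus $\ge2$, we show that the singular set carries no entropy. We deduce uniqueness for all Hölder potentials whose oscillation is at most the topological entropy, and show that this bound is sharp.

## 1. Introduction

This paper concerns equilibrium states in nonpositive curvature when there is no smooth structure. Throughout, $M=\Gamma\backslash X$ is a compact, connected, geodesically complete, locally CAT(0) space with universal cover $X$. We assume that $X$ is not a line and that $M$ has *rank one*, meaning that some element of $\Gamma$ has an axis bounding no flat half-plane. The geodesic flow $g_t$ acts on the space $GM$ of parametrized geodesics.

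For Riemannian $M$, Burns, Climenhaga, Fisher and Thompson [BCFT] proved that a Hölder potential has a unique equilibrium state if the higher rank vectors carry less than full pressure. Call, Constantine, Erchenko, Sawyer and Work [CCESW1, Theorem A] obtained uniqueness and the $K$-property under a similar *pressure gap* on flat surfaces with cone angles greater than $2\pi$. They asked about general rank one CAT(0) spaces, and identified two obstacles: finding the right singular set, and finding a function $\lambda$ that measures hyperbolicity.

We propose the following definitions. For a geodesic $v$ in $X$, let
$$\rho(v,T)=\max\{d(v(0),[x,y]) : d(x,v(-T))\le1,\ d(y,v(T))\le1\},$$
$$\lambda(v)=\liminf_{T\to\infty}-\frac1T\log\rho(v,T)\in[0,\infty].$$
Both functions descend to $GM$. Put $\mathrm{Sing}=\bigcap_t g_t\lambda^{-1}(0)$ and $\mathrm{Reg}=GM\setminus\mathrm{Sing}$. An invariant probability measure is *regular* if it gives full measure to $\mathrm{Reg}$, and *singular* if it gives full measure to $\mathrm{Sing}$.

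**Theorem A.** *Let $\phi\colon GM\to\mathbb R$ be Hölder continuous.*

1. *There is at most one regular equilibrium state for $\phi$.*
2. *If it exists, it is ergodic, fully supported, and equivalent to a product measure in Hopf coordinates (Corollary 5.3). It is Bernoulli unless $X$ is a tree with all edge lengths in $c\mathbb Z$ for some $c>0$.*
3. *If $P(\mathrm{Sing},\phi)<P(\phi)$, then it exists and is the only equilibrium state for $\phi$.*

By Proposition 3.4, the gap hypotheses of [CCESW1] and [BCFT] each imply the one in (3), and $\mathrm{Sing}$ is empty for locally CAT($-1$) spaces. Proposition 7.1 verifies the gap for potentials of small oscillation on a class of piecewise Euclidean complexes of arbitrary dimension. On surfaces, the singular set can be removed from the statement entirely.

**Theorem B.** *Let $M$ be a closed surface of genus $\ge2$ with any locally CAT(0) metric, and let $\phi$ be Hölder. Every singular measure has zero entropy. Hence $\phi$ has at most one ergodic equilibrium state of positive entropy, and such a state is Bernoulli. The pressure gap holds if and only if $P(\phi)>\max_\nu\int\phi\,d\nu$, where $\nu$ ranges over invariant probability measures. In particular, it holds whenever $\sup\phi-\inf\phi\le h_{top}$.*

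For flat cone surfaces, [CCESW1, Theorem B] gives the gap when the oscillation is less than $h_{top}$ minus the entropy of the singular set used there. Our last theorem shows that the bound $h_{top}$ cannot be raised, and that regular equilibrium states do occur without a gap.

**Theorem C.** *Let $M$ be a flat surface of genus $\ge 2$ with cone angles greater than $2\pi$ that contains an embedded flat cylinder. For every $\varepsilon>0$, some Lipschitz potential with $\sup\phi-\inf\phi<h_{top}+\varepsilon$ has both a regular and a singular equilibrium state.*

The closest earlier results are the following. On flat cone surfaces, product structure and the Bernoulli property were proved in [CCESW2] for potentials that are locally constant near the singular set. Hölder potentials on compact locally CAT($-1$) spaces are treated in [CLT1, CLT2], with noncompact versions in [DT, CTW]. On rank one manifolds, the $K$-property and the Bernoulli property under a gap are due to [CaT] and [ALP]; see also [Wu]. Lima and Poletti [LP] reproved uniqueness there through homoclinic classes, following [BCS]. Their approach also addresses uniqueness among regular measures, and we claim no novelty in the smooth case.

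For general rank one CAT(0) spaces, the only uniqueness theorem we know of is that of Ricks [R19], for $\phi=0$. We use it rather than reprove it. We do not know whether his measure is regular in every such space.

### 1.1. Outline of the argument

The proofs in [BCFT, CCESW1] use the criterion of [CT], in which the gap is needed for uniform counting estimates. We compare two regular equilibrium states directly instead.

Take a long typical orbit of each measure, cut both at $k$ sparse times, and exchange alternate pieces. Convexity shows that the two resulting chains are shadowed by geodesics, at a cost of $Ck$ in the integral of $\phi$. Suppose that the geodesics bridging the cuts lie in a set that is null for both measures. Then the cuts can be located on the new geodesics to within an arbitrarily small fraction of the available times. The exchange therefore creates more entropy than it costs, which is impossible. This one argument yields both uniqueness and product structure.

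Creating pressure by splicing at sparse times is an idea from the pressure gap argument of [BCFT, §8]. The sets $\Lambda_R$ below imitate Pesin sets. To pass from product structure to the Bernoulli property, we adapt Babillot's cross-ratio argument [Bab] and the coupling of Ornstein and Weiss [OW]. Theorem B rests on a metric substitute for Ruelle's inequality.

### 1.2. Organization of the paper

Section 2 fixes notation and states the results we quote. Section 3 studies $\lambda$, and Section 4 contains the shadowing estimates. Theorem A is proved in Sections 5 and 6, and Theorems B and C in Section 7.

## 2. Background

### 2.1. Setting and definitions

Let $GX$ be the space of isometric embeddings $\mathbb R\to X$, with flow $(g_tv)(s)=v(s+t)$ and metric
$$d(v,w)=\int_{\mathbb R} d(v(t),w(t))e^{-2|t|}\,dt.$$
The compact space $GM=\Gamma\backslash GX$ has the quotient metric. We identify functions and subsets of $GM$ with their lifts, and write $\tilde\mu$ for the $\Gamma$-invariant lift of a measure $\mu$.

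"Convexity" refers to two facts [BH, II.2]: the distance between two linearly parametrized geodesics is convex, and so is the distance to a closed convex set. In particular, $d(v(0),w(0))\le d(v,w)$.

The pressure $P(\phi)$ is the supremum of $h(\mu)+\int\phi\,d\mu$ over invariant probability measures, where $h(\mu)$ is the entropy of $g_1$. An *equilibrium state* attains the supremum. Almost every ergodic component of an equilibrium state is again one. We define $P(\mathrm{Sing},\phi)$ as the same supremum over singular measures, with $\sup\emptyset=-\infty$.

Fix $o\in X$. Let $b_\xi$ be the Busemann function of $\xi\in\partial X$ with $b_\xi(o)=0$. For $v\in GX$ with endpoints $v^\pm$, put
$$s^-(v)=b_{v^-}(v(0)),\qquad s^+(v)=-b_{v^+}(v(0)).$$
Both increase at unit speed along the flow, and $s^-(v)-s^+(v)=\beta(v^-,v^+)$ depends only on the endpoints. The *Hopf coordinates* of $v$ are $(v^-,v^+,s^-(v))$.

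A geodesic has *zero width* if every parallel geodesic is a time shift of it. Such geodesics form a Borel set $Z$, on which the Hopf coordinates are injective. Let $\mathcal J\subset(\partial X)^2$ be the set of endpoint pairs of geodesics, and $\mathcal J_1$ the set of endpoint pairs of geodesics bounding no flat half-plane. We use the following known results.

- **(F1)** [Bal, Lemma III.3.1] If $v\in Z$ and $\varepsilon>0$, every pair sufficiently near $(v^-,v^+)$ lies in $\mathcal J$, and every geodesic joining such a pair passes within $\varepsilon$ of $v(0)$.
- **(F2)** [R17] The action of $\Gamma$ on $\partial X$ is minimal, and $Z$ is dense in $GX$. The set $\mathcal J_1$ is open, and $\beta$ is continuous on it.
- **(F3)** [R17, Theorems 4 and 5] Consider the *cross-ratios* $\beta(\xi,\eta)+\beta(\xi',\eta')-\beta(\xi,\eta')-\beta(\xi',\eta)$ with all four pairs in $\mathcal J_1$. If they lie in a discrete subgroup of $\mathbb R$, then $X$ is a tree with all edge lengths in some $c\mathbb Z$.
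- **(F4)** [R19] We have $0<h_{top}<\infty$, and $\mu\mapsto h(\mu)$ is upper semicontinuous. There is a unique measure of maximal entropy, and it has full support.

### 2.2. Basic geometric and counting results

**Lemma 2.1.** *Let $N_0\subset Z$ be compact and let $\Delta,\varepsilon>0$. There is $L$ with the following property. Suppose that $c\in N_0$, $z\in GX$, $a\le b$ and $L',L''\ge L$ satisfy $d(z(a),c(-L'))\le\Delta$ and $d(z(b),c(L''))\le\Delta$. Then some $u\in[a+1,b-1]$ has $d(g_{u+t}z,g_tc)<\varepsilon$ for $|t|\le1$.*

*Proof.* Shift $z$ so that $a=-L'$. By convexity, $d(z(t),c(t))\le3\Delta$ on $[-L,L]$. A sequence of counterexamples with $L\to\infty$ would subconverge to some $c\in N_0$ and a geodesic parallel to $c$. The latter is a time shift of $c$, a contradiction. ∎

In particular, $\rho(v,T)\to0$ for $v\in Z$.

Fix a bounded Borel fundamental domain $\mathcal D\ni o$. For $v\in GM$, let $\hat v$ be the lift with $\hat v(0)\in\mathcal D$, and define $\alpha(v,t)\in\Gamma$ by $\hat v(t)\in\alpha(v,t)\mathcal D$. Then $\alpha(v,s+t)=\alpha(v,s)\alpha(g_sv,t)$.

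**Lemma 2.2.** *Let $\mu$ be ergodic and $\theta>0$. There are a set $Y$ with $\mu(Y)>1-\theta$ and a constant $A$ such that*
$$\mu\{v\in Y:\alpha(v,t)=\gamma\}\le Ae^{-|t|(h(\mu)-\theta)}\qquad\text{for all }t\in\mathbb R,\ \gamma\in\Gamma.$$

*Proof.* Choose $\tau$ with $g_\tau$ ergodic, and apply the Brin–Katok local entropy formula [BK] to $g_{\pm\tau}$. This gives $Y$, $\varepsilon$ and $A'$ such that, for $v\in Y$, the set of points staying $\varepsilon$-close to $v$ between times $0$ and $t$ has measure at most $A'e^{-|t|(h(\mu)-\theta)}$.

Say $t\ge0$, and fix $T$ large in terms of $\varepsilon$. If $\alpha(v,t)=\gamma$, then $\hat v(-T)$ and $\gamma^{-1}\hat v(t+T)$ lie in a fixed ball. Partition that ball into finitely many sets of diameter less than $\varepsilon/2$. This divides $\{\alpha(\cdot,t)=\gamma\}$ into a bounded number of pieces. By convexity, two points of the same piece stay $\varepsilon$-close during $[0,t]$. The case $t<0$ is symmetric. ∎

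For $\gamma\in\Gamma$, write $|\gamma|=d(o,\gamma o)$. Fix $z_\gamma\in GX$ with $z_\gamma(0)=o$ and $z_\gamma(|\gamma|)=\gamma o$, and put $\Phi(\gamma)=\int_0^{|\gamma|}\phi(g_tz_\gamma)\,dt$.

**Lemma 2.3.** *If $P(\phi)=0$, then $\sum_{|\gamma|\le\ell}e^{\Phi(\gamma)}$ grows subexponentially in $\ell$.*

*Proof.* Let $\varepsilon$ be less than the injectivity radius, and let $|\gamma|,|\gamma'|\in[j,j+1)$. If the projections of $z_\gamma$ and $z_{\gamma'}$ stay $\varepsilon$-close during $[0,j]$, then $d(z_\gamma(j),z_{\gamma'}(j))\le\varepsilon$. For a given $\gamma$, this leaves boundedly many $\gamma'$. So these geodesics split into a bounded number of $(j,\varepsilon)$-separated sets, and the variational principle applies. ∎

## 3. The function $\lambda$ and the singular set

By convexity, $\rho(v,T)$ is at most $1$ and is nonincreasing in $T$. It is continuous in $v$, since moving $v(0)$ and $v(\pm T)$ by at most $\varepsilon$ changes it by at most $2\varepsilon$. Thus for $R\ge1$ the sets
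$$K_R=\{v\in GM:\rho(v,T)\le Re^{-T/R}\text{ for all }T\ge0\}$$
are compact, and they increase to $\{\lambda>0\}$. In particular, $\mathrm{Reg}$ is $\sigma$-compact.

**Lemma 3.1.** *Let $f$ be the distance to a closed convex subset of $X$. If $f(v(\pm T))\le D$, then $f(v(0))\le\max\{D-1,0\}+\rho(v,T)$.*

*Proof.* Move $v(-T)$ and $v(T)$ a distance $1$ toward the set, stopping if they reach it. On the segment joining the new points we have $f\le\max\{D-1,0\}$, and this segment passes within $\rho(v,T)$ of $v(0)$. ∎

**Definition 3.2.** Let $\Lambda_R$ be the compact set of $v$ such that, whenever $|t|\ge R$, there is $s$ between $t$ and $2t$ (inclusive) with $g_sv\in K_R$. An orbit segment $(v,\ell)$ is *$R$-good* if $v,g_\ell v\in\Lambda_R$. Let $\Omega$ be the set of $v$ that lie in some $\Lambda_R$ and return to it at arbitrarily large positive and negative integer times.

**Lemma 3.3.** *Every regular ergodic measure $\mu$ has $\mu(\Omega)=1$.*

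*Proof.* Some set $g_{[0,1]}K_R$ has positive measure. By the ergodic theorem, a typical orbit visits it between $4t/3$ and $5t/3$ for all large $|t|$. So almost every $v$ lies in some $\Lambda_{R'}$. Now apply Poincaré recurrence. ∎

We next compare $\mathrm{Sing}$ with the singular sets of earlier papers.

**Proposition 3.4.**

(a) *If $X$ is CAT($-1$), then $\mathrm{Sing}=\emptyset$.*

(b) *Let $M$ be a finite piecewise Euclidean complex. If $v$ enters and leaves a vertex in directions whose distance in the link exceeds $\pi$, then $v$ is an interior point of $\mathrm{Reg}$. In particular, on a flat cone surface, $\mathrm{Sing}$ is contained in the singular set of [CCESW1], which consists of the geodesics with all turning angles $\pm\pi$.*

(c) *If $M$ is a smooth Riemannian manifold, every singular measure is carried by the vectors of rank greater than one.*

*Proof.* (a) Comparison with $\mathbb H^2$ gives $\rho(v,T)\le Ce^{-T}$.

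(b) Let $v(0)$ be the vertex. Near it, $X$ is the Euclidean cone on the link. So for small $a>0$, any two points sufficiently near $v(-a)$ and $v(a)$ are joined through $v(0)$, in directions still more than $\pi$ apart. Hence the hypothesis on $v$ is open, and $v$ bounds no flat strip. Lemma 2.1 then gives $\rho(v,T)=0$ for large $T$.

(c) Let $\mu$ be ergodic and carried by rank one vectors. Such a vector $u$ has zero width, and the norm of every nonzero perpendicular Jacobi field $J$ along it is convex and unbounded. So for large $T$, all such fields satisfy $|J(0)|\le\frac14\max|J(\pm T)|$. Segments depend smoothly on their endpoints. Hence there are $T$, $\varepsilon>0$ and a set $K$ of positive measure such that every $u\in K$ has two properties:

- $\rho(u,T)\le\varepsilon$;
- if $x,y$ are within $r\le\varepsilon$ of $u(-T),u(T)$, then $d(u(0),[x,y])\le r/2$.

Let $v$ be typical, and let $x,y$ be within $1$ of $v(-t),v(t)$. In each of $[-t+T,-T]$ and $[T,t-T]$, the orbit makes linearly many $T$-separated visits to $K$. Pair these visits from the outside inward. By Lemma 3.1 and convexity, $d(v(\cdot),[x,y])\le\varepsilon$ between the outermost pair, and each further pair halves the bound. So $\lambda(v)>0$. ∎

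## 4. Good segments have the Bowen property and can be glued

**Lemma 4.1.** *Given $R$ and $B$, there is $t_0$ with the following property. Let $f$ be the distance to a closed convex set, and let $(v,\ell)$ be $R$-good with $\ell\ge2t_0$. If $f(v(0)),f(v(\ell))\le D$, then $f\circ v\le\max\{D-B,1\}$ on $[t_0,\ell-t_0]$.*

*Proof.* Choose $T\ge R$ with $Re^{-T/R}\le\frac12$. Suppose that $f\circ v\le D'$ on $[t,\ell-t]$ and that $t'=2(t+T)\le\ell/2$. The orbit visits $K_R$ during $[t+T,t']$ and during $[\ell-t',\ell-t-T]$. Lemma 3.1 gives $f\circ v\le\max\{D'-\frac12,\frac12\}$ at both visits, and hence on $[t',\ell-t']$. Start from $t=0$ and repeat $\lceil2B\rceil$ times. ∎

**Proposition 4.2.** *Given $R$, $\Delta$ and a Hölder potential $\phi$, there is $C$ with the following property. Let $(v,\ell)$ be $R$-good, and let $z\in GX$ and $\ell'\ge0$ satisfy $d(z(0),v(0))\le\Delta$ and $d(z(\ell'),v(\ell))\le\Delta$. Then for some $r$ with $|r|\le2\Delta$,*
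$$d(g_tv,g_{t+r}z)\le Ce^{-\min\{t,\ell-t\}/(2R)}\qquad(0\le t\le\ell).\tag{4.1}$$
*Moreover,*
$$\Big|\int_0^\ell\phi(g_tv)\,dt-\int_0^{\ell'}\phi(g_tz)\,dt\Big|\le C.\tag{4.2}$$

*Proof.* We may assume that $\ell$ is large. Let $f$ be the distance to $z[0,\ell']$. Then $f\circ v\le\Delta$ on $[0,\ell]$, and Lemma 4.1 gives $f\circ v\le1$ on $[t_0,\ell-t_0]$.

For $2\max\{R,t_0\}\le t\le\ell/2$, the orbit visits $K_R$ during $[t/2,t]$ and during $[\ell-t,\ell-t/2]$. Apply Lemma 3.1 at these visits with $T=t/2-t_0$. Enlarging the constant to cover small $t$, we obtain
$$f\circ v\le\epsilon(t):=C_1e^{-t/(2R)}\quad\text{on }[t,\ell-t],\qquad0\le t\le\ell/2.$$

We now match the parametrizations. Let $z(\tau(t))$ be the point of $z[0,\ell']$ nearest to $v(t)$, and put $r_t=\tau(t)-t$. Then $|r_t|\le2\Delta$. For $t\le t_*:=\ell/2-2\Delta$ we have $\tau(t)\le\tau(\ell-t)$, so $\tau(\ell-t)-\tau(t)$ is within $2\epsilon(t)$ of $\ell-2t$. By convexity,
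$$d(v(u),z(u+r_t))\le3\epsilon(t)\qquad\text{for }u\in[t,\ell-t].$$
Taking $u=\ell/2$ shows that $|r_t-r_{t_*}|\le6\epsilon(t)$. With $r=r_{t_*}$, it follows that
$$d(v(u),z(u+r))\le C_2e^{-\min\{u,\ell-u\}/(2R)}$$
on $[0,\ell]$. The left side is $2$-Lipschitz, so after enlarging $C_2$ this holds for all real $u$. Integrating against $e^{-2|u-t|}$ gives (4.1). Then (4.2) follows from Hölder continuity and $|\ell-\ell'|\le2\Delta$. ∎

**Corollary 4.3.** *Let $v\in\Omega$ and $w\in GX$ with $w^+=v^+$, and put $r=s^+(v)-s^+(w)$. Then $d(g_tv,g_{t+r}w)\to0$ exponentially as $t\to\infty$, and $w\in Z$. The analogous statement holds in backward time.*

*Proof.* The distance $d(v(t),w(t))$ is bounded for $t\ge0$. Apply (4.1) along return times $\ell\to\infty$, and take a limit point $r$ of the shifts. Since $b_{v^+}$ is Lipschitz, $r$ has the stated value. The same conclusion holds for any $w'$ parallel to $w$, so the constant $d(w'(t),w(\mathbb R))$ is zero. ∎

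**Definition 4.4.** A pair $(a,b)\in GX\times GX$ is an *$R$-junction with bridge* $c\in GX$ if $d(c(t),a(t))\le R$ for $t\le0$ and $d(c(t),b(t))\le R$ for $t\ge0$. An *$R$-chain* is a sequence of $R$-good segments $(v_j,\ell_j)$, $0\le j\le k$, such that each pair $(g_{\ell_{j-1}}v_{j-1},v_j)$ is an $R$-junction.

**Proposition 4.5.** *Given $R$, put $\Delta=4R+1$. There is $L_0$ with the following property. Consider an $R$-chain with all $\ell_j\ge L_0$. Let $z\in GX$ and $\ell\ge0$ be such that $z(0)$ and $z(\ell)$ are within $R$ of $v_0(0)$ and $v_k(\ell_k)$, respectively. Then there are times $0=u_0<\dots<u_{k+1}=\ell$ with*
$$d(z(u_j),v_j(0))\le\Delta,\qquad d(z(u_{j+1}),v_j(\ell_j))\le\Delta.$$

*Proof.* Let $f$ be the distance to $z[0,\ell]$, and let $D$ be its maximum over the endpoints of all the segments. Take $t_0$ from Lemma 4.1 with $B=2R+1$, and let $L_0>\max\{2t_0,6\Delta\}$.

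At a junction $(a,b)$ with bridge $c$, both $f(a(-t_0))$ and $f(b(t_0))$ are at most $D'=\max\{D-2R-1,1\}$. So $f(c(\pm t_0))\le D'+R$, and therefore $f(c(0))\le D'+R$. Thus $f(a(0)),f(b(0))\le D'+2R$. At the two ends of the chain, $f\le R$. Hence $D\le\max\{D-1,2R+1\}$, which forces $D\le2R+1$.

For $1\le j\le k$, let $z(u_j)$ be the point of $z[0,\ell]$ nearest to $v_j(0)$. The required distance bounds follow, and $|u_{j+1}-u_j|$ is within $2\Delta$ of $\ell_j$. The $j$th bridge shows that
$$|u_{j+1}-u_{j-1}|\ge\ell_{j-1}+\ell_j-2R-2\Delta>\max\{\ell_{j-1},\ell_j\}+2\Delta.$$
So $u_j$ lies strictly between $u_{j-1}$ and $u_{j+1}$. ∎

## 5. Regular equilibrium states are unique and have product structure

The following proposition is the main step.

**Proposition 5.1.** *Let $\mu_1,\mu_2$ be regular ergodic equilibrium states for a Hölder potential $\phi$, possibly equal. Let $N\subset GX$ be a Borel set, invariant under $\Gamma$ and the flow, with $\tilde\mu_1(N)=\tilde\mu_2(N)=0$. Then for $\tilde\mu_1\times\tilde\mu_2$-almost every $(a,b)$, no geodesic from $a^-$ to $b^+$ lies in $N$.*

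*Proof.* Subtract a constant so that $P(\phi)=0$, and suppose the conclusion fails.

**Step 1: uniform junctions.** For $a\in\Omega$, Corollary 4.3 shows that a geodesic from $a^-$ to a given endpoint has zero width. If we parametrize it to be nearest to $o$ at time $0$, it is a Borel function of its endpoints.

Since $\Gamma$ is countable, there are $\sigma\in\Gamma$ and a positive measure set of pairs $(a,b)\in\Omega\times\Omega\subset GM\times GM$ for which the geodesic $c(a,b)$ from $\hat a^-$ to $\sigma\hat b^+$ exists and lies in $N$. For each such pair, (F1) applied to $\hat b$ and minimality give $\sigma'\in\Gamma$ with $(\hat b^-,\sigma'\hat a^+)\in\mathcal J$.

By countable additivity and inner regularity, we can fix $\sigma'$, a number $R\ge\operatorname{diam}\mathcal D$, a compact set $N_0\subset N\cap Z$, and a set $F\subset\Lambda_R\times\Lambda_R$ with $p=(\mu_1\times\mu_2)(F)>0$, such that for all $(a,b)\in F$:

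- $(\hat a,\sigma\hat b)$ is an $R$-junction with bridge in $N_0$;
- $(\hat b,\sigma'\hat a)$ is an $R$-junction.

Below, $C$ denotes constants depending only on the data chosen so far. In particular, they do not depend on the parameters $\delta,\varepsilon,L,n$, which we now choose in that order.

Let $\delta\in(0,1)$. Let $W_\varepsilon\subset GM$ be the $\varepsilon$-neighborhood of the projection of $g_{[-1,1]}N_0$. This projection is compact and null for both measures, so we can fix $\varepsilon<1$ with $\mu_i(W_{2\varepsilon})<\delta$ for $i=1,2$. Let $L$ be a large integer, let $n$ be much larger still, and put
$$\ell=(2n+1)L,\qquad k=\lceil pn/4\rceil.$$
Then $k\le\ell/L\le Ck$.

**Step 2: typical pairs of orbits.** For $1\le j\le n$, consider the window $I_j=\mathbb Z\cap[(2j-1)L,2jL)$. Call it *rich* for $(x,y)\in GM\times GM$ if at least $pL^2/2$ pairs $(s,t)\in I_j^2$ satisfy $(g_sx,g_ty)\in F$.

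By invariance, the expected proportion of such pairs is $p$. So each window is rich with probability at least $p/2$. In turn, with probability at least $p/4$ there are at least $k$ rich windows.

Take $Y_1,Y_2$ and $A$ from Lemma 2.2 with $\theta=\min\{p/32,1/L\}$. Require also that $x\in Y_1$, that
$$\int_0^\ell\phi(g_tx)\,dt\ge\ell\Big(\int\phi\,d\mu_1-\frac1L\Big),\qquad\operatorname{Leb}\{t\in[0,\ell]:g_tx\in W_{2\varepsilon}\}\le\delta\ell,\tag{5.1}$$
and that $y$ satisfies the same conditions for $\mu_2$. By the ergodic theorem, for large $n$ the pairs meeting all these requirements have measure at least $p/8$.

From them, choose one pair for each value of $(\alpha(x,\ell),\alpha(y,\ell))$ that occurs, and call the resulting set $E$. Lemma 2.2 gives
$$\#E\ge\frac p{8A^2}e^{\ell(h(\mu_1)+h(\mu_2)-2/L)}.$$
Write $S(x,y)=\int_0^\ell(\phi(g_tx)+\phi(g_ty))\,dt$. Since $h(\mu_i)+\int\phi\,d\mu_i=0$, for large $n$ we get
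$$\sum_{(x,y)\in E}e^{S(x,y)}\ge\frac p{8A^2}e^{-4\ell/L}\ge C^{-k}.\tag{5.2}$$

**Step 3: the exchange.** A *configuration* is a pair $(x,y)\in E$ together with times $(s_j,t_j)$ in the $j$th rich window, for $1\le j\le k$, such that $(g_{s_j}x,g_{t_j}y)\in F$. Each pair in $E$ has at least $(pL^2/2)^k$ configurations.

Put $s_0=t_0=0$ and $s_{k+1}=t_{k+1}=\ell$. For $0\le j\le k$, let
$$x_j=\alpha(g_{s_j}x,s_{j+1}-s_j),\qquad y_j=\alpha(g_{t_j}y,t_{j+1}-t_j).$$
Assign to the configuration the two group elements
$$\gamma=x_0\,\sigma\,y_1\,\sigma'\,x_2\,\sigma\,y_3\cdots,\qquad\gamma'=y_0\,\sigma'\,x_1\,\sigma\,y_2\,\sigma'\,x_3\cdots,$$
where each product ends with its factor of index $k$.

The geodesics $\hat x,\ x_0\sigma\widehat{g_{t_1}y},\ x_0\sigma y_1\sigma'\widehat{g_{s_2}x},\dots$, taken with lengths $s_1,\ t_2-t_1,\ s_3-s_2,\dots$, form an $R$-chain from $\mathcal D$ to $\gamma\mathcal D$. All the lengths are at least $L$, so Proposition 4.5 applies to $z_\gamma$ and gives times $u_j$. The remaining pieces of $x$ and $y$ form a similar chain for $\gamma'$.

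For large $L$ we have $|\gamma|,|\gamma'|\le3\ell$. Applying (4.2) to every piece gives $\Phi(\gamma)+\Phi(\gamma')\ge S(x,y)-Ck$. Together with (5.2), this yields
$$\sum_{\text{configurations}}e^{\Phi(\gamma)+\Phi(\gamma')}\ge(L^2/C)^k.\tag{5.3}$$

**Step 4: recovering the cuts.** We claim that a given $(\gamma,\gamma')$ arises from at most $(C\delta^{1/2}L^2)^k$ configurations. Let
$$U=\{m\in\mathbb Z\cap[0,|\gamma|]:g_tz_\gamma\in W_\varepsilon\text{ for all }t\in[m,m+1]\}.$$
This set depends only on $\gamma$. To bound its size, take any one configuration producing $\gamma$. By (4.1), outside a set of times of measure $C_\varepsilon k$, the orbit of $z_\gamma$ is within $\varepsilon$ of the corresponding piece of $x$ or $y$. Here $C_\varepsilon$ is independent of $L$ and $n$. By (5.1), for large $L$,
$$\#U\le2\delta\ell+C_\varepsilon k+1\le3\delta\ell.$$

Now take an arbitrary configuration producing $(\gamma,\gamma')$. For $1\le j\le k$, let $\gamma_j$ be the part of the product $\gamma$ that precedes its $j$th factor $\sigma$ or $\sigma'$.

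For odd $j$, the $j$th bridge lies in $\gamma_jN_0$. The points $z_\gamma(u_{j-1})$ and $z_\gamma(u_{j+1})$ are within $\Delta+R$ of points of this bridge at times $\le-L$ and $\ge L$, respectively. For large $L$, Lemma 2.1 therefore gives $m_j\in U$ with
$$d(z_\gamma(m_j),\gamma_jo)\le C.\tag{5.4}$$
For even $j$, the integer $m_j=\lfloor u_j\rfloor$ satisfies (5.4). In both cases $|m_j-u_j|\le C$, so the sequence $(m_j)$ is strictly increasing when $L$ is large.

Using $\binom ab\le(ea/b)^b$, the number of possible sequences $(m_j)$ is at most
$$\binom{\#U}{\lceil k/2\rceil}\binom{3\ell+1}{\lfloor k/2\rfloor}\le(C\delta^{1/2}L)^k.$$
By (5.4), each of them allows at most $C^k$ sequences $(\gamma_j)$. The same count without using $U$ gives at most $(CL)^k$ sequences of partial products for $\gamma'$.

The partial products determine all $x_j$ and $y_j$. These determine $\alpha(x,\ell)=x_0\cdots x_k$ and $\alpha(y,\ell)=y_0\cdots y_k$, and hence the pair $(x,y)\in E$. They also determine each integer $s_{j+1}-s_j$ and $t_{j+1}-t_j$ to within $2R$. This proves the claim.

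**Step 5: conclusion.** By (5.3) and Step 4,
$$\Big(\sum_{|\gamma|\le3\ell}e^{\Phi(\gamma)}\Big)^2\ge(C\delta^{1/2})^{-k}.$$
Since $C$ does not depend on $\delta$, we may arrange that $C\delta^{1/2}<\frac12$. With $L$ fixed and $n\to\infty$, the right side grows exponentially in $\ell$. This contradicts Lemma 2.3. ∎

Given an invariant measure $\mu$, choose a probability measure equivalent to $\tilde\mu$, and let $\nu^\pm$ be its images under $v\mapsto v^\pm$. These measures are $\Gamma$-quasi-invariant, so they have full support by minimality.

**Corollary 5.2.** *There is at most one regular equilibrium state, and it is ergodic.*

*Proof.* By ergodic decomposition, it suffices to rule out two distinct ergodic ones, $\mu_1\ne\mu_2$. Let $N$ be the set of geodesics that equidistribute to $\mu_1$ in the past and to $\mu_2$ in the future. It is null for both measures. By Corollary 4.3, for almost every $(a,b)$ it contains every geodesic from $a^-$ to $b^+$. But $\mathcal J$ has nonempty interior, so $(\nu_1^-\times\nu_2^+)(\mathcal J)>0$. This contradicts Proposition 5.1. ∎

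**Corollary 5.3.** *Let $\mu$ be the regular equilibrium state. Then $\tilde\mu$ is carried by $Z$, and in Hopf coordinates it is equivalent to $(\nu^-\times\nu^+)|_{\mathcal J}\times\operatorname{Leb}$. Moreover, $\mu$ has full support.*

*Proof.* By Corollary 4.3, for $\nu^-$-almost every $\xi$, all geodesics issuing from $\xi$ lie in $Z$. So $\tilde\mu$ is carried by $Z$, and the product defines a nonzero measure $m$ on $Z$. It is flow-invariant and $\Gamma$-quasi-invariant.

Let $N$ be a Borel set invariant under $\Gamma$ and the flow. If $\tilde\mu(N)=0$, then $m(N)=0$ by Proposition 5.1. Otherwise the complement of $N$ is $\tilde\mu$-null by ergodicity, hence $m$-null, and so $m(N)>0$.

For a general Borel set $B$, let $N=\{v:\operatorname{Leb}\{t:g_tv\in\Gamma B\}>0\}$. For either measure, Fubini's theorem shows that $B$ is null exactly when $N$ is. This proves the equivalence.

Finally, a nonempty open set $O\subset GX$ contains some $v\in Z$ by (F2). Apply (F1) to $g_{\pm T}v$ with $T$ large. By convexity, every geodesic with endpoints near $v^\pm$ has a time shift in $O$. Hence $m(O)>0$. ∎

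## 6. Regular equilibrium states are Bernoulli

In this section, $\mu$ is the regular equilibrium state, and $X$ is not one of the trees in (F3).

For a finite partition $\mathcal P$ of $GM$, let $\partial_r\mathcal P$ be the set of points whose $r$-ball meets two atoms. We consider only partitions with $\mu(\partial_r\mathcal P)=O(r)$. An increasing sequence of these generates the Borel $\sigma$-algebra: use balls whose radii are points of differentiability of $r\mapsto\mu(B(v,r))$. The *name* of $v$ is the sequence $(\mathcal P(g_nv))_{n\in\mathbb Z}$.

By Borel–Cantelli, the set $\Omega'$ of $v\in\Omega$ with $g_nv\notin\partial_{n^{-2}}\mathcal P$ for all large $|n|$ has full measure. Call the level sets of $(v^+,s^+)$ *stable leaves* and those of $(v^-,s^-)$ *unstable leaves*. Corollary 4.3 gives:

$(*)$ If $v\in\Omega'$ and $w$ is on the stable leaf of $v$, their names agree for all large positive $n$. On an unstable leaf, they agree for all large negative $n$.

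**Lemma 6.1.** *The process $(\mathcal P,g_1,\mu)$ has trivial tail. In particular, $g_1$ is ergodic.*

*Proof.* Let $B$ be a future tail event. The past and future tails of a finite-valued stationary process agree modulo null sets [RS], so $B$ agrees almost everywhere with a past tail event.

Let $f_{\xi\eta}(s)$ be the value of $1_B$ at the point with Hopf coordinates $(\xi,\eta,s)$. The periods of $f_{\xi\eta}\in L^\infty(\mathbb R)$ form a closed subgroup of $\mathbb R$. By ergodicity of the flow, this is the same subgroup $H$ for almost every orbit.

By $(*)$ and Corollary 5.3, there is a conull subset of $\mathcal J$ such that, for pairs in this subset and almost every $s$,
$$f_{\xi\eta}(s)=f_{\xi\eta'}(s),\qquad f_{\xi\eta}(s+\beta(\xi,\eta))=f_{\xi'\eta}(s+\beta(\xi',\eta)).$$
Apply these identities around the cycle $(\xi,\eta),(\xi,\eta'),(\xi',\eta'),(\xi',\eta)$. They show that the cross-ratio lies in $H$ for almost every quadruple whose four pairs lie in $\mathcal J_1$.

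By (F2) and the full support of $\nu^\pm$, the same holds for every such quadruple. Then (F3) gives $H=\mathbb R$. So $B$ is flow-invariant modulo null sets, and is therefore trivial. ∎

**Proposition 6.2.** *The flow $(GM,g_t,\mu)$ is Bernoulli.*

*Proof.* For a probability measure $\kappa$ on $GM$, let $\bar d_n(\kappa)$ be the infimum, over couplings of $\kappa$ and $\mu$, of the expected proportion of times in $\{0,\dots,n-1\}$ at which the two names differ. This is convex in $\kappa$. We show that $\bar d_n(\kappa)\to0$ for three successive classes of measures.

*Case 1: $\kappa\ll\mu$.* By Lemma 6.1 and reverse martingale convergence, the total variation distance between the laws under $\kappa$ and $\mu$ of the name after time $j$ tends to $0$ as $j\to\infty$. Hence $\bar d_n(\kappa)\to0$.

*Case 2: $\kappa$ is the projection of a measure on one unstable leaf, carried by $\Omega$, under which the law of $v^+$ is absolutely continuous with respect to $\nu^+$.* Fix $\delta>0$ and sample $v$ from the leaf. Next sample $\xi$ from $\nu^-$, conditioned on $(\xi,v^+)\in\mathcal J$. This event has positive measure by (F1). Finally, sample $t$ uniformly from $[0,\delta]$. Let $w$ be the geodesic from $\xi$ to $v^+$ with $s^+(w)=s^+(v)+t$.

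By Corollary 5.3, the law of $w$ in $GM$ falls under Case 1. By Corollary 4.3, $\limsup_n d(g_nv,g_nw)\le\delta$. So at large times the names of $v$ and $w$ differ only when $g_nw\in\partial_{2\delta}\mathcal P$. The ergodic theorem and the triangle inequality for $\bar d$ give
$$\limsup_n\bar d_n(\kappa)\le\mu(\partial_{2\delta}\mathcal P)=O(\delta).$$
Now let $\delta\to0$.

*Case 3: $\kappa=\kappa_v$ is a typical conditional measure of $\mu$, given both the unstable leaf of $\hat v$ and the name of $v$ at negative times.* By Corollary 5.3, conditioning on the leaf alone gives measures as in Case 2, carried by $\Omega'$. By $(*)$, only countably many past names occur on such a leaf. So almost every $\kappa_v$ is the normalized restriction of one of these measures to a set of positive measure, and again falls under Case 2.

It follows that $\int\bar d_n(\kappa_v)\,d\mu(v)\to0$. By convexity, this integral bounds the corresponding average when we condition on any finite part of the past name. This is the very weak Bernoulli property for $\mathcal P$.

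By Ornstein's theorems [O], a very weak Bernoulli process is Bernoulli, an increasing union of Bernoulli factors is Bernoulli, and a flow whose time-one map is Bernoulli is a Bernoulli flow. ∎

*Proof of Theorem A.* Parts (1) and (2) are Corollaries 5.2 and 5.3 and Proposition 6.2. For (3), equilibrium states exist by (F4). An ergodic one is either regular or singular, and the gap excludes the second possibility. So every equilibrium state is regular, and (1) applies. ∎

## 7. When the pressure gap holds

We begin with a criterion valid in every dimension. By Proposition 3.4(b), it applies whenever $M$ is a finite piecewise Euclidean complex with a vertex link of diameter greater than $\pi$.

**Proposition 7.1.** *If $\mathrm{Reg}$ has nonempty interior, then $P(\mathrm{Sing},0)<h_{top}$. The pressure gap then holds whenever $\sup\phi-\inf\phi<h_{top}-P(\mathrm{Sing},0)$.*

*Proof.* We may assume that $\mathrm{Sing}\ne\emptyset$. Its closure is a proper compact invariant set. By (F4), entropy attains a maximum among measures on this set, and that maximum is less than $h_{top}$. Finally, $P(\mathrm{Sing},\phi)\le P(\mathrm{Sing},0)+\sup\phi$ and $P(\phi)\ge h_{top}+\inf\phi$. ∎

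From now on, $M$ is a closed surface of genus $\ge2$ with a locally CAT(0) metric. Then $X$ is homeomorphic to the plane and is geodesically complete [BH, II.5.12]. It is quasi-isometric to $\mathbb H^2$, so it contains no flat half-plane. Thus our standing assumptions hold.

We recall a doubling estimate (compare [LN]). Radial contraction from $B(x,1)$ to $B(x,r)$ is $r$-Lipschitz and onto. By cocompactness, every ball of radius $r\le1$ is therefore covered by a bounded number of balls of radius $r/2$. So there is $\omega>0$ such that, for $s\le1$, every ball of a given radius is covered by $Cs^{-\omega}$ balls of radius $s$.

For $d(p,y)\ge2$, say that $y$ is *$s$-wide from $p$* if there is $y'$ with $d(y,y')\le1$ such that the points at distance $1$ from $p$ on $[p,y]$ and $[p,y']$ are at least $s$ apart.

**Lemma 7.2.** *Let $p\in X$, $n\ge10$ and $0<s\le1$. The points $y$ with $|d(p,y)-n|\le1$ that are $s$-wide from $p$ can be covered by $Cs^{-\omega}$ closed balls of radius $6$, where $C$ depends only on $M$.*

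*Proof.* Fix such a point $y$ and a corresponding $y'$. Let $a,a'$ be the points at distance $1$ from $p$ on the sides $[p,y]$ and $[p,y']$. These sides meet exactly in a segment $[p,p']$ with $d(p,p')<1$. Choose a subsegment $I$ of $[y,y']$ that joins the two sides and meets them only at its endpoints. Together with the portions of the sides between $p'$ and $I$, it forms a Jordan curve, which bounds a closed disc $Q$.

The closed set $\{q\in Q:d(p,q)=1\}$ separates $p'$ from $I$ in $Q$. By the Phragmén–Brouwer property of the disc [Wi, II.4], one of its components already does so. That component must contain both $a$ and $a'$. Hence it contains a point $q_y$ with $d(q_y,a)=d(q_y,a')\ge s/2$.

Since $d(p,q_y)=d(p,a)=1$, we have $d(q_y,a)\le2d(q_y,[p,y])$, and similarly for $a'$. So the open ball $B(q_y,s/4)$ misses both sides. It also misses $I$, and therefore lies in $Q$.

Any ray from $p$ through this ball must later leave $Q$. It cannot do so through a side, by uniqueness of geodesics from $p$. So it meets $[y,y']$.

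Now let $y_1,y_2$ be two points as in the statement with $d(q_{y_1},q_{y_2})<s/4$. A ray from $p$ through $q_{y_1}$ meets both $[y_1,y_1']$ and $[y_2,y_2']$, at distances from $p$ in $[n-2,n+2]$. Hence $d(y_1,y_2)\le6$. The doubling estimate, applied to the points $q_y$, finishes the proof. ∎

**Proposition 7.3.** *Every ergodic measure $\mu$ with $h=h(\mu)>0$ is regular.*

*Proof.* Let $n\ge10$, and suppose that $\rho(v,n)\ge r>0$. Let $[x,y]$ realize $\rho(\hat v,n)$, and let $f$ be the distance to $[x,y]$. By convexity, $f(\hat v(t))\ge f(\hat v(0))$ for all $t\ge0$ or for all $t\le0$.

In the first case, let $b$ be the point at distance $1$ from $\hat v(0)$ on $[\hat v(0),y]$. Since $f(y)=0$, convexity gives $f(b)\le(1-\frac1{n+1})f(\hat v(0))$. Hence
$$d(b,\hat v(1))\ge\frac r{n+1}=:2s.$$
Fix a set of $Cs^{-\omega}$ points that is $s/4$-dense in $\mathcal D$, and replace $\hat v(0)$ by a nearest point $p$ of this set. The points at distance $1$ along the segments to $y$ and to $\hat v(n)$ each move by at most $s/2$. So $\hat v(n)$ is $s$-wide from $p$.

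By Lemma 7.2, $\alpha(v,n)$ belongs to a set of at most $C(n/r)^{2\omega}$ elements that depends only on $n$ and $r$. In the second case, the same holds for $\alpha(v,-n)$.

Take $Y$ from Lemma 2.2 with $\theta=\min\{h/2,1/2\}$, and put $r=e^{-hn/(8\omega)}$. Then
$$\mu\{v\in Y:\rho(v,n)\ge e^{-hn/(8\omega)}\}\le CA\,n^{2\omega}e^{-hn/4}.$$
This is summable in $n$. By Borel–Cantelli and the monotonicity of $\rho$, we have $\lambda\ge h/(8\omega)$ almost everywhere on $Y$. Ergodicity now gives $\mu(\mathrm{Reg})=1$. ∎

*Proof of Theorem B.* The statements about entropy and the Bernoulli property follow from Proposition 7.3 and Theorem A. They give $P(\mathrm{Sing},\phi)\le\max_\nu\int\phi\,d\nu$, so the stated inequality implies the gap.

Conversely, under the gap the only equilibrium state is Bernoulli and fully supported, so it has positive entropy. A measure with $\int\phi\,d\nu=P(\phi)$ would be an equilibrium state of zero entropy, so there is none.

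Finally, suppose that $\sup\phi-\inf\phi\le h_{top}$, and let $\mu_0$ be the measure of maximal entropy. If $\phi$ is not constant, the full support of $\mu_0$ gives
$$P(\phi)\ge h_{top}+\int\phi\,d\mu_0>h_{top}+\inf\phi\ge\sup\phi.$$
If $\phi$ is constant, then $P(\phi)>\sup\phi$ because $h_{top}>0$. ∎

*Proof of Theorem C.* Take an embedded flat cylinder $(\mathbb R/a\mathbb Z)\times[-w,w]$ without cone points, with height coordinate $y$. Fix $\delta\in(0,1)$. Define a Lipschitz function by
$$\psi(v)=\max\Big\{0,\,1-\frac{|y(v(0))|}{\delta w}\Big\}$$
when $v(0)$ is in the cylinder, and $\psi(v)=0$ otherwise. The invariant measure on the core geodesic is singular, since that geodesic lies in a flat strip, and it gives $\int\psi=1$.

A geodesic that enters the cylinder and is not parallel to the core crosses it at constant vertical speed. So every ergodic measure of positive entropy has $\int\psi\le\delta$. For $q\ge0$, it follows that
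$$\max\{q,h_{top}\}\le P(q\psi)\le\max\{q,\ h_{top}+\delta q\}.$$
Hence $q_0=\min\{q\ge0:P(q\psi)=q\}$ exists and lies in $[h_{top},h_{top}/(1-\delta)]$. The core measure is an equilibrium state for $\phi=q_0\psi$.

For $0\le q<q_0$, let $\mu_q$ be an ergodic equilibrium state for $q\psi$. Since $P(q\psi)>q$, it has positive entropy. Thus $\int\psi\,d\mu_q\le\delta$, and so $h(\mu_q)\ge(1-\delta)q$. By (F4), any limit point of $\mu_q$ as $q\uparrow q_0$ is an equilibrium state for $\phi$ with positive entropy. By Proposition 7.3, one of its ergodic components is a regular equilibrium state.

The oscillation of $\phi$ is $q_0$, which is less than $h_{top}+\varepsilon$ when $\delta$ is small. ∎
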